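# A short proof of the Meckes–Melcher rates for unitary Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meckes and Melcher bounded the Wasserstein distances between the spectral measure of Brownian motion on $\mathbb U(N)$, its mean, and its large-$N$ limit. We give an elementary proof of a stronger theorem. It rests on one observation: in Itô's formula for a truncated Sobolev distance to the limit, the whole nonlinear term is a Toeplitz form with a favourable sign. This treats short and long times together.

## 1. Introduction

Let $N\ge2$, $\operatorname{tr}=\frac1N\operatorname{Tr}$ and $\|A\|=(\operatorname{tr}AA^*)^{1/2}$. Let $B_t$ be standard Brownian motion on the skew-Hermitian $N\times N$ matrices, with inner product $N\operatorname{Tr}(XY^*)$. Brownian motion on $\mathbb U(N)$ is the solution of
$$dU_t=U_t\,dB_t-\tfrac12U_t\,dt,$$
with $U_0=I$ unless stated otherwise.

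Let $\mu_t$ be the empirical spectral measure of $U_t$, and let $\bar\mu_t=\mathbb E\mu_t$. Biane [2] showed that for each $t$, as $N\to\infty$, $\mu_t$ converges weakly almost surely to a deterministic measure $\nu_t$. Write $\lambda$ for the uniform probability measure on the unit circle, and
$$W_1(\sigma,\sigma')=\sup\Big\{\int f\,d(\sigma-\sigma'):\ |f(z)-f(z')|\le|z-z'|\Big\}\le2 .$$

### Previous results

The main theorem of Meckes and Melcher [10] is the following.

**(A)** Almost surely, for all large $N$, $W_1(\mu_t,\bar\mu_t)\le C(t/N^2)^{1/3}$ for $t>0$, and $W_1(\mu_t,\bar\mu_t)\le CN^{-2/3}$ for $t\ge8(\log N)^2$.

They state three companion results.

**(B)** $W_1(\bar\mu_t,\nu_t)\le C\min\{(t/N)^{2/5}\log N,\ e^{-t(1+o(1))/(8\log N)}+1/N\}$.

**(C)** $\mathbb P(\sup_{t\le T}W_1(\mu_t,\nu_t)>x)\le C(T/x^2+1)e^{-N^2x^2/T}$ for $x\ge c(T/N)^{2/5}\log N$.

**(D)** $W_1(\nu_t,\lambda)\le Ct^{3/2}e^{-t/4}$ for $t\ge1$.

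Their proof of (A) uses concentration from Ricci curvature bounds, a coupling with Brownian motion on $\mathbb{SU}(N)$, Saloff-Coste's mixing time theorem, and Dudley's entropy bound. The companion results also use the moment estimate of Collins, Dahlqvist and Kemp [5], Biane's explicit moment formula, an exit time estimate of Grigor'yan, and Bishop–Gromov comparison.

For bounded times, the best rate I know of is due to Adhikari and Landon [1]. Their local law, proved by the method of characteristics, gives $W_1(\mu_t,\nu_t)\le N^{-1+\eta}$ with overwhelming probability for $N^{-C}\le t\le T$, with $\eta,C,T>0$ fixed. In that range their rate is better than ours. It does not cover times growing with $N$, which (A) requires.

### What is new

The main contribution is the proof, and in particular Lemma 3. The proof also gives stronger statements than those of [10]. Put $\varepsilon(t)=(t/N^2)^{1/3}$.

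**Theorem 1.** *Let $T_N\ge4\log N$ be any deterministic sequence. Almost surely, for all large $N$, both $W_1(\mu_t,\bar\mu_t)$ and $W_1(\mu_t,\nu_t)$ are at most*

*(a) $24\,\varepsilon(t)$, simultaneously for all $t>0$;*

*(b) $9(\log N)/N$, simultaneously for all $t\in[T_N,T_N+N^2]$.*

This contains (A). It improves $N^{-2/3}$ to $(\log N)/N$, lowers the threshold $8(\log N)^2$ to $4\log N$, and gives the same rates for the distance to the limit.

**Theorem 2.** *Let $r(t)=\min\{\varepsilon(t),\sqrt t\}$, so that $r(t)\le\varepsilon(t)^{3/5}t^{1/5}=(t/N)^{2/5}$. For all $t,T,x>0$:*

*(a) $W_1(\bar\mu_t,\nu_t)\le10\,r(t)$, and $W_1(\bar\mu_t,\nu_t)\le19/N$ if $t\ge4\log N$;*

*(b) $\mathbb P\big(\sup_{t\le T}W_1(\mu_t,\nu_t)>10\,r(T)+x\big)\le e^{-N^2x^2/(2T)}$;*

*(c) $W_1(\nu_t,\lambda)\le4e^{-t/4}$.*

Part (a) contains (B), since the exponential in (B) is bounded below when $t\le4\log N$. Part (c) contains (D).

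Two points about the statements in [10] need care, and both are justified in Section 6.

- The second half of (A) must be read as it is proved in [10], at a deterministic time $t=T_N$ for each $N$. It cannot hold at all large times simultaneously.
- The constant in the exponent of (C) needs correcting. Theorem 2(b) gives (C) with bound $e^{-\kappa N^2x^2/T}$ for every $\kappa<1/2$, without the prefactor or the logarithm. For $\kappa>1/2$, including the printed $\kappa=1$, the statement is false.

We use basic stochastic calculus, Parseval's identity, and the Hoffman–Wielandt inequality [7]. Biane's theorem serves only to define $\nu_t$. No estimate from [1], [5] or [10] is used.

## 2. The energy inequality

Let $\Pi$ be the flip on $\mathbb C^N\otimes\mathbb C^N$. The entries of $B$ satisfy $dB_{ij}\,dB_{kl}=-\frac1N\delta_{il}\delta_{jk}\,dt$. Hence
$$dB\otimes dB=-\tfrac1N\Pi\,dt,\qquad dB\,A\,dB=-(\operatorname{tr}A)I\,dt,\qquad|\operatorname{tr}(A\,dB)|^2=N^{-2}\|A\|^2dt.\tag{1}$$

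Let $m_k(t)=\operatorname{tr}U_t^k=\int z^k\,d\mu_t$ for $k\ge1$. In Itô's formula for $m_k$, each of the $k-j$ pairs of factors at distance $j$ contributes $-m_jm_{k-j}\,dt$. Symmetrizing in $j\leftrightarrow k-j$ gives the well-known equation (compare [2, 11])
$$dm_k=-\frac k2\Big(m_k+\sum_{j=1}^{k-1}m_jm_{k-j}\Big)dt+k\operatorname{tr}(U^kdB).\tag{2}$$
Integrate, take expectations and let $N\to\infty$. By bounded convergence, the moments $a_k(t)$ of $\nu_t$ satisfy
$$a_k'=-\frac k2\Big(a_k+\sum_{j=1}^{k-1}a_ja_{k-j}\Big).\tag{3}$$
The moments $a_k\equiv0$ of $\lambda$ also satisfy (3).

We use the maximal inequality in the following form. Suppose $0\le X_t\le b+M_t$ on $[0,T]$, where $b$ is a constant and $M$ is a continuous martingale with $M_0=0$. Then $b+M$ is a nonnegative martingale, so $\mathbb P(\sup X>u^2)\le b/u^2$. Therefore
$$\mathbb E\sup_{t\le T}\sqrt{X_t}\le\int_0^\infty\min(1,b/u^2)\,du=2\sqrt b.\tag{4}$$

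**Lemma 3.** *Let $U_0$ be any deterministic unitary matrix, and let $(\sigma_t,c)$ be either $(\nu_t,0)$ or $(\lambda,\frac12)$. Fix $0\le S\le T$ and an integer $K\ge0$. Put*
$$y_k(t)=\int z^k\,d(\mu_t-\sigma_t),\qquad w_k(t)=e^{-ck\max(S-t,0)}.$$
*Then*
$$\mathbb E\sup_{S\le t\le T}\Big(\sum_{k=1}^K\frac{|y_k(t)|^2}{k^2}\Big)^{1/2}\le2\sqrt b,\qquad b=\sum_{k=1}^K\Big(\frac{w_k(0)|y_k(0)|^2}{k^2}+\frac1{N^2}\int_0^Tw_k\,dt\Big).$$

*Proof.* Let $\rho=\frac12(\mu_t+\sigma_t)$, and put $\rho_l=\int z^l\,d\rho$ for $l\in\mathbb Z$. Subtracting (3) from (2) gives
$$dy_k=-\frac k2\Big(y_k+2\sum_{j=1}^{k-1}\rho_{k-j}y_j\Big)dt+k\operatorname{tr}(U^kdB).$$
By (1), the drift of $|y_k|^2$ is therefore $-kq_k+k^2/N^2$, where
$$q_k=|y_k|^2+2\operatorname{Re}\sum_{j=1}^{k-1}\rho_{k-j}\,y_j\bar y_k .$$
Since $\rho_0=1$ and $\rho_{-l}=\bar\rho_l$, the partial sums of the $q_k$ are Toeplitz forms. Since $\rho\ge c\lambda$, for every $n$,
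$$\sum_{k=1}^nq_k=\sum_{j,k=1}^n\rho_{k-j}\,y_j\bar y_k=\int\Big|\sum_{k=1}^n\bar y_kz^k\Big|^2d\rho\ \ge\ c\sum_{k=1}^n|y_k|^2.\tag{5}$$

Let $X_t=\sum_{k=1}^Kw_k|y_k|^2/k^2$. As $w_k'\le ckw_k$, the drift of $X$ is at most
$$-\sum_{k=1}^K\frac{w_k}k\big(q_k-c|y_k|^2\big)+\frac1{N^2}\sum_{k=1}^Kw_k .$$
The coefficients $w_k/k$ are positive and decreasing in $k$. By (5), the partial sums of $q_k-c|y_k|^2$ are nonnegative. Summation by parts shows that the first sum is nonnegative, so it may be dropped.

Thus $0\le X_t\le b+M_t$ on $[0,T]$, where $M$ is a stochastic integral with bounded integrand. Apply (4), and note that $w_k=1$ on $[S,T]$. ∎

Measuring the distance to a mean-field limit in a negative Sobolev norm is the idea of the modulated energy method [6, 12]. The point here is that (5) holds exactly for every truncation. No renormalization and no regularity of $\nu_t$ are needed.

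## 3. Two standard lemmas

The first is a smoothing inequality of the kind used by Bobkov and Ledoux [3] and by Borda [4]. We prove it with the Fejér–Korovkin kernel.

**Lemma 4.** *Let $\sigma,\sigma'$ be probability measures on the circle, and let $y_k=\int z^k\,d(\sigma-\sigma')$. For every integer $K\ge0$,*
$$W_1(\sigma,\sigma')\le\frac{2\pi}{K+2}+\Big(2\sum_{k=1}^K\frac{|y_k|^2}{k^2}\Big)^{1/2}.$$

*Proof.* Let $h=\pi/(K+2)$. For $0\le j\le K+2$ take $c_j$ proportional to $\sin jh$, with $\sum c_j^2=1$. Then $J(z)=|\sum_{j=1}^{K+1}c_jz^j|^2$ is a probability density and a trigonometric polynomial of degree $K$. Moreover,
$$\int|1-z|^2J\,d\lambda=\sum_{j=1}^{K+1}c_j(2c_j-c_{j-1}-c_{j+1})=2-2\cos h\le h^2 .$$
So if $f$ is 1-Lipschitz, then $|f-f*J|\le\int|1-z|J\,d\lambda\le h$. Since $|\hat J(k)|\le1$,
$$\int f\,d(\sigma-\sigma')\le2h+\sum_{0<|k|\le K}|\hat f(k)|\,|y_k| .$$
Parseval's identity for the derivative of $f$ gives $\sum k^2|\hat f(k)|^2\le1$. Apply Cauchy–Schwarz. ∎

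The second is the usual martingale concentration argument (see [8] for the method).

**Lemma 5.** *Let $U_0$ and $\sigma_t$ be as in Lemma 3, and let $F=\sup_{S\le t\le T}W_1(\mu_t,\sigma_t)$. Then $\mathbb P(F>\mathbb EF+x)\le e^{-N^2x^2/(2T)}$ for $x>0$.*

*Proof.* Here "Lipschitz" refers to the unitarily invariant norm $\|\cdot\|$. Let $G$ be Brownian motion started at $I$, and let $\phi:\mathbb U(N)\to\mathbb R$ be smooth and 1-Lipschitz. Then $\phi_s(V)=\mathbb E\phi(VG_{t-s})$ is also smooth and 1-Lipschitz. The Riemannian norm is $N\|\cdot\|$, so $|\nabla\phi_s|\le1/N$. The martingale $(\phi_s(G_s))_{s\le t}$ thus has quadratic variation at most $t/N^2$, and
$$\mathbb Ee^{\theta\phi(G_t)}\le\exp\big(\theta\,\mathbb E\phi(G_t)+\theta^2t/(2N^2)\big).\tag{6}$$
By mollification, (6) holds for all 1-Lipschitz $\phi$.

The Hoffman–Wielandt inequality says that the eigenvalues of unitary matrices $U,V$ can be matched so that $\frac1N\sum|u_j-v_j|^2\le\|U-V\|^2$. Hence the spectral measure is a 1-Lipschitz function of the matrix, for the metric $W_1$.

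Take $t_1<\dots<t_n$ in $[S,T]$, and put $t_0=0$. Then $F'=\max_{1\le i\le n}W_1(\mu_{t_i},\sigma_{t_i})$ is 1-Lipschitz in each of the independent increments $U_{t_{i-1}}^{-1}U_{t_i}$. Integrating these out one at a time with (6) gives
$$\mathbb Ee^{\theta(F'-\mathbb EF')}\le e^{\theta^2T/(2N^2)}.$$
By continuity in $t$ and bounded convergence, the same holds for $F$. Apply Markov's inequality with $\theta=N^2x/T$. ∎

## 4. Proof of Theorem 1

Lemmas 3 and 4 together give
$$\mathbb E\sup_{S\le t\le T}W_1(\mu_t,\sigma_t)\le\frac{2\pi}{K+2}+\sqrt{8b}.$$
We use this twice.

**Comparison with $\nu_t$.** Take $U_0=I$, $S=0$ and $K=\lfloor1/\varepsilon(T)\rfloor$. Then $y_k(0)=0$, so $b=KT/N^2\le\varepsilon(T)^2$. Therefore
$$\mathbb E\sup_{t\le T}W_1(\mu_t,\nu_t)\le10\,\varepsilon(T).\tag{7}$$

**Comparison with $\lambda$.** Take any $U_0$, $T=S+1/N$ and $K=N$. Then
$$b\le\sum_{k=1}^N\Big(\frac{e^{-kS/2}}{k^2}+\frac{2/k+1/N}{N^2}\Big)\le2e^{-S/2}+\frac{2\log N+3}{N^2}.$$
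Therefore
$$\mathbb E\sup_{S\le t\le S+1/N}W_1(\mu_t,\lambda)\le4e^{-S/4}+\frac{15\sqrt{\log N}}N.\tag{8}$$

Put $L=4\log N$. For $S\ge L$, the right side of (8) is at most $20\sqrt{\log N}/N$. Since $W_1(\bar\mu_t,\sigma)\le\mathbb EW_1(\mu_t,\sigma)$ for any fixed $\sigma$, we get
$$W_1(\bar\mu_t,\nu_t)\le10\,\varepsilon(t),\qquad W_1(\bar\mu_t,\lambda)\le\frac{20\sqrt{\log N}}N\quad\text{for }t\ge L.\tag{9}$$
The first bound in (9) holds for all $t>0$. Letting $N\to\infty$ in (8), with $U_0=I$, gives
$$W_1(\nu_t,\lambda)\le4e^{-t/4}.\tag{10}$$

**Proof of (b).** Let $s\ge L$. Condition on the process up to time $s-L$, and apply (8) and Lemma 5 to the restarted process on $[L,L+1/N]$. Since $L+1/N\le5\log N$,
$$\mathbb P\Big(\sup_{s\le t\le s+1/N}W_1(\mu_t,\lambda)>\frac{20\sqrt{\log N}+8\log N}N\Big)\le\exp\Big(-\frac{64(\log N)^2}{10\log N}\Big)\le N^{-6}.$$
Cover $[T_N,T_N+N^2]$ by $N^3$ such intervals. By Borel–Cantelli, almost surely $W_1(\mu_t,\lambda)\le(8+o(1))(\log N)/N$ uniformly on this range. By (9) and (10), replacing $\lambda$ by $\bar\mu_t$ or $\nu_t$ costs only $O(\sqrt{\log N}/N)$. This proves (b).

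**Proof of (a).** For $T=2^{-j}N$ with $j\ge0$, (7) and Lemma 5 give
$$\mathbb P\Big(\sup_{t\le T}W_1(\mu_t,\nu_t)>11\,\varepsilon(T)\Big)\le\exp\big(-\tfrac12(2^jN)^{1/3}\big).$$
This is summable over $j$ and $N$. So almost surely, for all large $N$ and all $0<t\le N$,
$$W_1(\mu_t,\nu_t)\le11\,\varepsilon(2t)\le14\,\varepsilon(t).$$
By (9), also $W_1(\mu_t,\bar\mu_t)\le24\,\varepsilon(t)$.

For $N\le t\le N^2$ we have $\varepsilon(t)\ge N^{-1/3}$, so the claim follows from (b) with $T_N=L$. For $t\ge N^2$ it follows from $W_1\le2$. ∎

## 5. Proof of Theorem 2

Part (c) is (10).

By (2), the process $\int|z-1|^2d\mu_t=2-2\operatorname{Re}m_1$ starts at $0$ and has drift $\operatorname{Re}m_1\le1$. By (3), $\int|z-1|^2d\nu_t=2-2e^{-t/2}\le t$. Using (4), we obtain
$$\mathbb E\sup_{t\le T}W_1(\mu_t,\delta_1)\le2\sqrt T,\qquad W_1(\nu_t,\delta_1)\le\sqrt t.\tag{11}$$
Together with (7), this gives
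$$\mathbb E\sup_{t\le T}W_1(\mu_t,\nu_t)\le10\,r(T).$$
The first bound in (a) follows, and Lemma 5 gives (b).

For the second bound in (a), let $t\ge4\log N$ and $1\le k\le N/2$. Itô's formula and (1) give the classical identity (see [9])
$$\mathbb E\,U_t^{\otimes k}=e^{-tH},\qquad H=\frac k2+\frac1N\sum_{p<q}\Pi_{pq},$$
where $\Pi_{pq}$ swaps the $p$th and $q$th factors. Each $\Pi_{pq}$ is self-adjoint with operator norm one, so
$$H\ge\frac k2-\frac{k(k-1)}{2N}\ge\frac k4 .$$
Hence $e^{-tH}$ has operator norm at most $N^{-k}$.

Now $\operatorname{Tr}U^k=\operatorname{Tr}(PU^{\otimes k})$, where $P$ permutes the factors cyclically. The space $(\mathbb C^N)^{\otimes k}$ has dimension $N^k$, so $|\mathbb E\operatorname{Tr}U_t^k|\le1$. That is, $|\int z^kd\bar\mu_t|\le1/N$. Lemma 4 with $K=\lfloor N/2\rfloor$ gives
$$W_1(\bar\mu_t,\lambda)\le\frac{4\pi+\pi/\sqrt3}N\le\frac{15}N .$$
Finally, $W_1(\nu_t,\lambda)\le4/N$ by (10). ∎

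## 6. On the statements (A) and (C)

This section is not needed for the proofs above.

**The quantifier in (A).** For fixed $N$, Brownian motion on the compact group $\mathbb U(N)$ almost surely returns to every neighbourhood of $I$ at arbitrarily late times. At such times $W_1(\mu_t,\lambda)$ is close to $W_1(\delta_1,\lambda)=4/\pi$, while $W_1(\bar\mu_t,\lambda)\le15/N$. So no bound on $W_1(\mu_t,\bar\mu_t)$ that tends to zero with $N$ can hold for all $t\ge8(\log N)^2$ at once.

**The exponent in (C).** Write $\operatorname{tr}B_t=i\beta_t$. Then $\beta$ is a real Brownian motion with variance $t/N^2$. The process $V_t=e^{-i\beta_t}U_t$ is driven by the traceless part of $B$, so it is independent of $\beta$. (This decomposition is also used in [10].) From
$$e^{-T/2}=\mathbb E\operatorname{tr}U_T=e^{-T/(2N^2)}\,\mathbb E\operatorname{tr}V_T$$
we get $\mathbb E\|V_T-I\|^2\le T$. Thus, with probability at least $3/4$ and independently of $\beta_T$,
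$$W_1(\mu_T,\delta_{e^{i\beta_T}})\le\|V_T-I\|\le2\sqrt T .$$
Combining this with (11), for fixed $T>0$ and $0<\theta<\pi$,
$$\mathbb P\Big(W_1(\mu_T,\nu_T)\ge2\sin\tfrac\theta2-3\sqrt T\Big)\ge\tfrac34\,\mathbb P(\theta\le\beta_T\le\pi)=e^{-(1+o(1))N^2\theta^2/(2T)}$$
as $N\to\infty$.

For $\theta=1$ and $T=10^{-4}$, the threshold exceeds $0.9$. Statement (C) would then bound this probability by $O(e^{-0.81N^2/T})$, a contradiction. Taking $T=\theta^4$ with $\theta$ small excludes every $\kappa>1/2$ in the same way. So the constant $1/2$ in the exponent of Theorem 2(b) is optimal.
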